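\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\w}{\widetilde}

\begin{document}
\title[Anisotropy only in characteristics 0 and 2]{A PL-sphere that is generically anisotropic only in characteristics 0 and 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simplicial spheres are generically anisotropic in characteristics $0$ and $2$, and Fan proved that strongly edge decomposable spheres are generically anisotropic over every field. We show that Fan's theorem does not extend to all PL-spheres, even if each sphere is allowed finitely many exceptional characteristics. In fact, one and the same PL-sphere fails to be generically anisotropic over all fields of odd characteristic. This sphere nevertheless has the strong Lefschetz property in all but finitely many characteristics.
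\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Generic anisotropy is the property of Stanley--Reisner rings on which Papadakis and Petrotou \cite{PP20} based their proof of the $g$-conjecture. Let $\FF$ be a field and let $\Delta$ be an $\FF$-homology $(d-1)$-sphere. Take variables $a_{i,v}$, where $1\le i\le d$ and $v$ is a vertex, and put
\[\kk=\FF(a_{i,v}),\qquad \theta_i=\sum_v a_{i,v}x_v,\qquad \kk(\Delta)=\kk[\Delta]/(\theta_1,\dots,\theta_d).\]
One calls $\Delta$ \emph{generically anisotropic over $\FF$} if $u^2\ne0$ for every nonzero $u\in\kk(\Delta)_j$ with $2j\le d$.

\begin{thm}[Papadakis--Petrotou \cite{PP20}, Karu--Xiao \cite{KX23}]\label{thm:known}
Every simplicial sphere is generically anisotropic over every field of characteristic $2$ or $0$.
\end{thm}

Karu and Xiao treat the field $\QQ$. Their specialization argument works for any field of characteristic $0$; see Subsection \ref{subsec:ring}. Adiprasito, Papadakis and Petrotou \cite{APP21} suggested that the characteristic should not matter.

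\begin{conj}[Anisotropy conjecture]\label{conj}
Every $\FF$-homology sphere is generically anisotropic over $\FF$.
\end{conj}

The conjecture holds for $1$-spheres \cite{PP23}. Fan \cite{Fan24} proved it for all strongly edge decomposable spheres, a class of PL-spheres defined recursively by edge contractions \cite{Nev07}. In the other direction, Adiprasito and Hakavuori \cite[Appendix B]{AH26} put the complete $3$-skeleton on nine vertices into a rational homology $6$-sphere, which therefore cannot be strong Lefschetz. Their example has $2$-torsion in vertex links, so it is not a sphere, and it misbehaves already in characteristic $0$.

For a genuine sphere, Theorem \ref{thm:known} suggests that Fan's conclusion should hold at least outside finitely many characteristics. This is how the strong Lefschetz property behaves, and so does any property that amounts to the nonvanishing of finitely many polynomials with integer coefficients. Our main result shows that anisotropy need not pass to a single odd characteristic.

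\begin{thm}\label{thm:main}
There is a PL-sphere $\Delta$ with the following property: for every field $\FF$, the sphere $\Delta$ is generically anisotropic over $\FF$ if and only if $\operatorname{char}\FF\in\{0,2\}$. Such spheres exist in infinitely many dimensions.
\end{thm}

Thus Theorem \ref{thm:known} is optimal even for an individual sphere. For all large $p$, the sphere $\Delta$ and all its links are strong Lefschetz in characteristic $p$, so the failure of anisotropy is not caused by a failure of the Lefschetz property. The square-zero elements come instead from curves over finite fields that are built from Frobenius endomorphisms and have no counterpart in characteristic $0$. Our spheres have large dimension. We do not determine the least possible dimension, and we do not decide Conjecture \ref{conj} for polytopes.

Section \ref{sec:prelim} contains the background, including the description of the Poincar\'e pairing by linking numbers from \cite{AH26}. In Section \ref{sec:wu} we use it to prescribe the pairing on a subspace, subject to a parity condition (Proposition \ref{prop:realize}). In Section \ref{sec:odd} we construct line bundles that are squares modulo $4$ and yet have odd degree on a subvariety in every large characteristic (Proposition \ref{prop:odd}). That construction is inspired by Totaro's obstructions to algebraic cycles by reduction \cite{Tot13}, by Schoen's use of Lefschetz pencils over finite fields \cite{Sch98}, and by the products with Enriques surfaces of Benoist and Ottem \cite{BO20}. In Section \ref{sec:proof} we encode these line bundles in the pairing of a sphere and prove Theorem \ref{thm:main}.

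\section{Preliminaries}\label{sec:prelim}

\subsection{The Stanley--Reisner ring}\label{subsec:ring}
The ring $\kk[\Delta]$ is the quotient of $\kk[x_v]$ by the monomials whose support is not a face. Write $\xx_\sigma=\prod_{v\in\sigma}x_v$ and $\bl_v=(a_{1,v},\dots,a_{d,v})^T$. For an ordered set $\sigma$, let $\bl_\sigma$ be the exterior product of the $\bl_v$, $v\in\sigma$. We identify $\Lambda^d\kk^d$ with $\kk$.

Let $\Delta$ be an oriented simplicial $(d-1)$-sphere. Then $\kk(\Delta)$ is spanned by the face monomials, and its Hilbert function is independent of $\FF$. There is an isomorphism $\Psi:\kk(\Delta)_d\to\kk$ with $\Psi(\xx_F)=1/\bl_F$ for all positively oriented facets $F$, and the pairing $\Psi(uu')$ between complementary degrees is perfect. See \cite[Chapter II]{Sta96} and \cite[Section 4]{PP20}.

We recall two specialization arguments. If $\operatorname{char}\FF=0$, extend the $2$-adic valuation to $\FF$ and take its Gauss extension to $\kk$, with valuation ring $O$. The residue field is $\FF'(a_{i,v})$ with $\operatorname{char}\FF'=2$. Each graded piece of $O[\Delta]/(\theta_1,\dots,\theta_d)$ has the same dimension over the residue field and the fraction field, so it is free. A nonzero homogeneous $u$ can therefore be scaled to have nonzero reduction. This deduces Theorem \ref{thm:known} from its characteristic $2$ case.

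Next, the strong Lefschetz property says that for a generic linear form $l$ the maps $l^{d-2j}:\kk(\Delta)_j\to\kk(\Delta)_{d-j}$ are onto. Equivalently, certain matrices of integer polynomials have full row rank. This holds in characteristic $2$ by \cite{PP20}, and hence in all but finitely many characteristics.

\subsection{The linking formula}
Let $n\ge2$ and let $f$ be a PL embedding of an $(n-1)$-complex $K$ into $S^{2n-1}$. The \emph{deleted product} of $K$ is the union of the cells $\sigma\times\tau$ with $\sigma\cap\tau=\emptyset$. Removing a point $\infty\notin f(K)$ leaves $\RR^{2n-1}$, and we obtain the Gauss map
\[(x,x')\longmapsto \frac{f(x)-f(x')}{|f(x)-f(x')|}\in S^{2n-2}\]
on the deleted product. For a $(2n-2)$-cycle $\zeta$ with any coefficients, let $\deg_f\zeta$ be the degree of its image. This does not depend on $\infty$, because the complement of $f(K)$ is connected.

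Now let $\Delta$ be an oriented PL $(2n-1)$-sphere, and write $\deg_\Delta$ for the degree given by the inclusion of its $(n-1)$-skeleton. For $u,u'\in\kk(\Delta)_n$ put
\[\zeta(u,u')=\sum_{|\sigma|=|\tau|=n}\Psi(u\xx_\sigma)\Psi(u'\xx_\tau)\,(\bl_\sigma\wedge\bl_\tau)\;\sigma\times\tau .\]
The next lemma is the middle-degree case of \cite[Theorem A]{AH26}. We prove it in the form that we need.

\begin{lem}\label{lem:link}
The chain $\zeta(u,u')$ is a cycle in the deleted product, and $\Psi(uu')=\pm\deg_\Delta\zeta(u,u')$ with a sign independent of $u$ and $u'$.
\end{lem}
\begin{proof}
The chain $\sum_\sigma\Psi(u\xx_\sigma)\bl_\sigma\otimes\sigma$ is a cycle, since its boundary has coefficient $\pm\sum_v\Psi(u\xx_\rho x_v)\bl_v\wedge\bl_\rho=0$ at $\rho$. So $\zeta(u,u')$ is a product of two cycles. It lies in the deleted product because $\bl_\sigma\wedge\bl_\tau=0$ when $\sigma$ meets $\tau$.

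We may assume that $u=\xx_\rho$ for a face $\rho$, with barycenter $o$. Every $\sigma$ that occurs then lies in the star of $\rho$. Replacing $\sigma$ by the linear cone $o*\sigma$ gives a chain with boundary $\zeta(u,u')$, which avoids a general point $\infty$. Up to a fixed sign, the degree is the intersection number of this chain with the diagonal.

A point of $o*\sigma$ outside $\sigma$ lies only in faces containing $\rho$. So only the terms with $\tau=\rho$ meet the diagonal. These add up to $\Psi(u'\xx_\rho)\,(o*\mathrm{lk}_\Delta\rho)\times\rho$, where the link is oriented so that its join with $\rho$ is positive. The disc $o*\mathrm{lk}_\Delta\rho$ meets $\rho$ transversally in one point, with a sign depending only on $n$.
\end{proof}

\subsection{Points of odd degree}
Springer's theorem states that a quadratic form with a nontrivial zero over a field extension of odd degree has one over the ground field \cite[Theorem VII.2.7]{Lam05}. We will obtain such extensions from the following lemma. Varieties are reduced, but may be reducible.

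\begin{lem}\label{lem:pf}
Let $n=r+2^e$ with $2^e\ge2r$. Let $Z$ be a projective variety of pure dimension $N\ge\binom{2r}2$ over a field $\kk$, and let $L$ be a line bundle with $(L^N\cdot Z)$ odd. Then every $\omega\in\Lambda^2\kk^{2n}\otimes H^0(Z,L)$ has rank at most $2n-2r$ at some closed point of odd degree.
\end{lem}
\begin{proof}
Over $\QQ$, the alternating matrices of rank at most $2n-2r$ form a cone of codimension $N_0=\binom{2r}2$. Its degree $\delta$ was computed in \cite{HT84}. It is odd when $2n\equiv2r\pmod{2^{\lceil\log_24r\rceil}}$ \cite[Section 5]{FK07}, which is our case. Taking the closure over $\ZZ$ gives a cone over $\kk$ with the same codimension and degree, supported on such matrices.

Twist this cone by $L$ to get a subscheme of the vector bundle $\Lambda^2\kk^{2n}\otimes L$. Its class is the pullback of $\delta\,c_1(L)^{N_0}\cap[Z]$. Its refined pullback along the section $\omega$ \cite[Chapter 6]{Ful98} thus represents $\delta\,c_1(L)^{N_0}\cap[Z]$, and is supported where $\omega$ has rank at most $2n-2r$. Capping with $c_1(L)^{N-N_0}$ gives a zero-cycle of odd degree on that locus.
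\end{proof}

For $\omega=\sum_{u<v}\omega_{uv}e_u\wedge e_v$ we write $\omega^{(j)}$ for the divided power $\omega^j/j!$. Its coefficients are the principal $2j\times2j$ Pfaffians. It is therefore defined over any ring, commutes with linear maps, and vanishes if $\omega$ has rank less than $2j$.

\section{Prescribing the Poincar\'e pairing}\label{sec:wu}

Let $S$ be a finite linearly ordered set, $U\subset\ZZ^S$ a direct summand, and $W=\ZZ^S/U$. Let $b_v\in U^*$ be the coordinate functions and $e_v\in W$ the images of the basis vectors. For $F\subset S$, let $e_F$ be the exterior product of the $e_v$, $v\in F$, in increasing order. Put
\[E_j=E_j(U)=\operatorname{Hom}(\Sym^jU^*,\ZZ),\qquad y_\sigma=y\Big(\prod_{v\in\sigma}b_v\Big)\]
for $y\in E_j$ and $|\sigma|=j$. Evaluation at $c\in U=E_1$ is an element $c^j\in E_j$. We extend scalars in these constructions without comment.

For a function $w$ on ordered pairs of disjoint $j$-subsets of $S$, define
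\[C_w(y,y')=\sum_{\sigma,\tau}w(\sigma,\tau)\,y_\sigma y'_\tau\,e_{\sigma\cup\tau}\in\Lambda^{2j}W.\]
One form of this type is
\[\Omega_0(y,y')=\sum_{|F|=2j}y_{F^{\rm o}}\,y'_{F^{\rm e}}\,e_F,\]
where $F^{\rm o}$ and $F^{\rm e}$ consist of the elements in the odd and the even positions of $F$. We write $C^T(y,y')=C(y',y)$.

\begin{Def}
A \emph{Wu form} on $E_j$ is a form $\Omega_0+C_w+C_w^T$ with $w$ integer valued.
\end{Def}

The name refers to Wu's invariant of an embedding, the cohomology class of its Gauss map.

\begin{lem}\label{lem:wu}
\begin{enumerate}[\rm(a)]
\item $\Omega_0$ is symmetric, and $\Omega_0(c^j,c^j)=\Omega_0(c,c)^{(j)}$.
\item If $w$ is rational, $\nu$ is odd and $\nu w$ is integral, then $\nu(\Omega_0+C_w+C_w^T)$ is a Wu form.
\item Let $S=S_1\sqcup S_2$ with $S_1<S_2$, let $U=U_1\oplus U_2$, and let $\Omega_i$ be a Wu form on $E_{j_i}(U_i)$ for $i=1,2$. Then $\Omega_1\wedge\Omega_2$ is the restriction of a Wu form to $E_{j_1}(U_1)\otimes E_{j_2}(U_2)\subset E_{j_1+j_2}(U)$. The form $\Omega_0$ restricts to $\Omega_0\wedge\Omega_0$.
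\end{enumerate}
\end{lem}
\begin{proof}
(a) The alternating matrix with entries $c_uc'_v$ for $1\le u<v\le2j$ has Pfaffian $c_1c_2'c_3c_4'\cdots c'_{2j}$. This follows by induction: in the expansion along the first row, all terms after the first cancel in pairs. Hence $\Omega_0(c^j,c'^j)=\Omega_0(c,c')^{(j)}$. Moreover,
\[\Omega_0(c,c')-\Omega_0(c',c)=\Big(\sum c_ve_v\Big)\wedge\Big(\sum c'_ve_v\Big)=0.\]
Symmetry follows, since the $c^j$ span $E_j\otimes\QQ$ and $W$ is free.

(b) By (a), $\nu\Omega_0=\Omega_0+\frac{\nu-1}2(\Omega_0+\Omega_0^T)$.

(c) The last assertion is immediate from the definition. If $\Omega_i=\Omega_0+C_i+C_i^T$, then by symmetry $\Omega_1\wedge\Omega_2=\Omega_0\wedge\Omega_0+C+C^T$. Here $C=C_1\wedge\Omega_2+\Omega_0\wedge C_2$, which is the restriction of some $C_w$.
\end{proof}

\begin{prop}\label{prop:realize}
Let $n\ge2$ and let $\Omega$ be a Wu form on $E_n$. There is a PL $(2n-1)$-sphere $\Delta$, having all $n$-subsets of $S$ as faces, with the following property for every field $\FF$. Suppose that $\mu\in\kk^S$ and that $e_v\mapsto\mu_v\bl_v$ defines a map $\varphi:W\to\kk^{2n}$. Then there is a linear map $E_n\otimes\kk\to\kk(\Delta)_n$, $y\mapsto u_y$, such that
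\[\Psi(u_y\xx_\sigma)=y_\sigma\prod_{v\in\sigma}\mu_v\quad(\sigma\subset S,\ |\sigma|=n),\qquad \Psi(u_yu_{y'})=\pm\varphi(\Omega(y,y')).\]
\end{prop}

We need to triangulate a sphere without subdividing an embedded complex. We follow the method of Adiprasito and Pat\'akov\'a \cite{AP24}, and keep track of the Gauss map.

\begin{lem}\label{lem:triang}
Let $f$ be a PL embedding of an $(n-1)$-complex $K$ into $S^{2n-1}$, $n\ge2$. Then $K$ is a subcomplex of a PL $(2n-1)$-sphere $\Delta$ such that $\deg_\Delta=\pm\deg_f$ on the cycles of the deleted product of $K$.
\end{lem}
\begin{proof}
By \cite[Chapter 1, Lemma 4]{Zee63}, every subdivision of $K$ is refined by an iterated stellar subdivision. Hence $f$ identifies an iterated stellar subdivision of $K$ with a subcomplex of a PL triangulation $T$ of the sphere. We undo the stellar subdivisions one at a time.

Let $K_1\subset T$ arise from $K_0$ by subdividing a face $\rho$ with a new vertex $z$, and choose $v\in\rho$. The edge $zv$ lies in no minimal nonface of $K_1$, and contracting it gives $K_0$. Subdivide stellarly all faces of $T$ outside $K_1$, in order of decreasing dimension. A face of the new $T$ consists of a face of $K_1$ and the barycenters of a chain of old faces outside $K_1$ that contain it. So every minimal nonface with at least three vertices is a minimal nonface of $K_1$. It follows that $zv$ satisfies the link condition $\mathrm{lk}_Tz\cap\mathrm{lk}_Tv=\mathrm{lk}_Tzv$. By \cite[Theorem 1.4]{Nev07}, its contraction $g:T\to T'$ yields a PL-sphere $T'$, which contains $K_0$.

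By the link condition, the fibers of $g$ are points or segments. Choose $\infty$ inside a facet not containing $zv$, and let $O$ be the space of pairs $(x,x')$ in $T\setminus\infty$ with $g(x)\ne g(x')$. The map $g\times g$ from $O$ to the space of pairs of distinct points of $T'\setminus g(\infty)$ is proper with contractible fibers. By the Vietoris--Begle theorem, $H^{2n-2}(O;\ZZ)\cong\ZZ$.

The Gauss classes of $T$ and of $T'$ both take the value $\pm1$ on a small sphere of pairs inside that facet. So they agree on $O$ up to sign. Finally, $g$ maps each face of $K$ into itself. Hence the deleted product of $K$ lies in $O$, and on it $g\times g$ is homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
Let $K$ be the $(n-1)$-skeleton of the simplex on $S$, with faces oriented increasingly. Let $\zeta=\sum\zeta_{\sigma,\tau}\,\sigma\times\tau$ be a cycle in its deleted product.

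First embed $K$ linearly, with its vertices in order on the moment curve in $\RR^{2n-1}$. After the last coordinate is dropped, two disjoint facets meet exactly when their vertices alternate. So one of the poles of $S^{2n-2}$ has one regular preimage in each cell $F^{\rm o}\times F^{\rm e}$, and no others. The local degrees are equal, since increasing $2n$-tuples form a connected family. The degree of $\zeta$ is thus $\pm\sum_F\zeta_{F^{\rm o},F^{\rm e}}$.

Next we use van Kampen's finger moves. Given disjoint facets $\sigma$ and $\tau$, join $\sigma$ by a thin tube to a small $(n-1)$-sphere linking $\tau$. The chains $\sum_{\rho}\zeta_{\sigma,\rho}\rho$ and $\sum_{\rho}\zeta_{\rho,\sigma}\rho$ are cycles, and the degree changes by their linking numbers with the small sphere. The change is $\pm(\zeta_{\sigma,\tau}+(-1)^n\zeta_{\tau,\sigma})$, and either sign can be chosen. If $\zeta_{\sigma,\tau}=y_\sigma y'_\tau\,\varphi(e_\sigma\wedge e_\tau)$, it equals
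\[\pm(y_\sigma y'_\tau+y_\tau y'_\sigma)\,\varphi(e_{\sigma\cup\tau}).\]
Finitely many moves, depending only on $\Omega$, give an embedding $f$ with $\deg_f\zeta=\pm\varphi(\Omega(y,y'))$ for all cycles of this shape. Take $\Delta$ from Lemma \ref{lem:triang}.

Substitute $x_v\mapsto\mu_vb_v$ for $v\in S$, and $x_v\mapsto0$ otherwise. This kills the $\theta_i$, because $\varphi$ is well defined. It also kills the nonface monomials of degree $n$. So each $y$ defines a functional on $\kk(\Delta)_n$, which equals $\Psi(u_y\,\cdot)$ for a unique $u_y$. The cycle $\zeta(u_y,u_{y'})$ has the shape above, and Lemma \ref{lem:link} finishes the proof.
\end{proof}

\section{Line bundles that are squares modulo 4}\label{sec:odd}

From now on $R=\ZZ[1/\nu]$, where $\nu$ is an odd integer that we replace by an odd multiple whenever convenient. For an $R$-scheme $Y$ put $Y_m=Y\otimes\ZZ/m$. The square of an element modulo $4$ depends only on the element modulo $2$. Squaring lifts of transition functions therefore turns a line bundle $M$ on $Y_2$ into a line bundle $M^{[2]}$ on $Y_4$, which restricts to $M^2$.

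\begin{Def}
A \emph{good triple} $(Y,L,M)$ consists of a flat projective $R$-scheme $Y$, a line bundle $L$ on $Y$ and a line bundle $M$ on $Y_2$, such that $L|_{Y_4}\cong M^{[2]}$ and $H^i(Y_2,M^j)=0$ for all $i,j>0$.
\end{Def}

For a good triple and $j>0$, the $\ZZ_{(2)}$-module $H^0(Y,L^j)\otimes\ZZ_{(2)}$ is free. By cohomology and base change, its reductions modulo $2$ and $4$ are $H^0(Y_2,M^{2j})$ and $H^0(Y_4,L^j)$.

\begin{prop}\label{prop:odd}
There are positive integers $k$ and $\kappa$ such that, for every power $N$ of $2$, some good triple $(Y,L,M)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $M$ is generated by at most $\kappa N$ sections, and $\dim H^0(Y_2,M^j)\le(\kappa j)^{5N}$ for $j>0$.
\item For every large prime $p$ there are a projective variety $Z$ of pure dimension $N$ over $\FF_{p^{2^k}}$ and a morphism $Z\to Y$ with $(L^N\cdot Z)$ odd.
\end{enumerate}
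\end{prop}

In characteristic $0$ no such $Z$ exists, as one sees by specializing to $Y_2$.

We start from an Enriques surface of Reye type. Choose symmetric bilinear forms $B_1,\dots,B_4$ on $\ZZ^4$ with
\begin{equation}\label{eq:B}
B_i(x,x')\equiv x_ix'_i\pmod 2,
\end{equation}
and let $\w X\subset\PP^3\times\PP^3$ be their zero scheme. Symmetric forms give a base-point-free linear system, and the congruence class \eqref{eq:B} is Zariski dense. By the theorems of Bertini and Lefschetz, we may thus assume that $\w X_{\mathbb C}$ is a smooth, connected and simply connected surface.

The fiber $\w X_2$ has dimension $2$ and misses the diagonal. Hence, for suitable $\nu$, the scheme $\w X$ is flat over $R$, its other fibers are smooth and geometrically connected, and the involution $\iota$ exchanging the factors acts freely. Let $X=\w X/\iota$, and let $\beta\in H^1(X,\ZZ/2)$ be the class of this \'etale double cover. Its two pullbacks to $X\times X$ are denoted by $\beta_1$ and $\beta_2$.

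\begin{lem}\label{lem:curve}
There is $k\ge1$ such that, for every large prime $p$, some smooth projective curve $C$ over $\FF_{p^{2^k}}$ has a morphism to $X\times X$ under which $\beta_1\cup\beta_2$ has degree $1\in\ZZ/2$. Here the degree is summed over the geometric components of $C$.
\end{lem}
\begin{proof}
Choose a Lefschetz pencil on $X_{\overline\QQ}$, with smooth members $C_s$ for $s\in P\subset\PP^1$. Fix a member $C_0$, and put $T=H^1(C_0,\ZZ_2)$ with its symplectic form. Since $b_1(X)=0$, the vanishing cycles span $T\otimes\QQ_2$. By the theorem of Kazhdan and Margulis \cite[Th\'eor\`eme 5.10]{Del74}, the monodromy group is open in $\mathrm{Sp}(T)$.

The preimage of $C_0$ in $\w X$ is ample, hence connected. So $\beta\ne0$ in $T/2$, and there is $\delta\in T$ with $\langle\beta,\delta\rangle=1$ modulo $2$. For some $j\ge1$ the transvection
\[g(x)=x+2^j\langle x,\delta\rangle\delta\]
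belongs to the monodromy group.

Let $P'\to P$ be the connected Galois cover given by the monodromy action on $T/2^{j+1}$. The pencil, this cover with its group action, and the trivialization of $H^1(C_s,\ZZ/2^{j+1})$ over $P'$ are defined over a Galois number field of degree $2^km$, with $k\ge1$ and $m$ odd. They have good reduction at all large $p$, and $P'$ remains geometrically connected.

Put $q=p^{2^km}$. By Weil's bound, the twist of $P'$ by $g$ has an $\FF_q$-point when $p$ is large. We get a point $s\in P(\FF_q)$ and an identification of the geometric cohomology $H^1(C_s,\ZZ/2^{j+1})$ with $T/2^{j+1}$, under which the Frobenius $\pi$ acts as $g$. (Note that $g\equiv g^{-1}$ modulo $2^{j+1}$.) This identification respects $\beta$ and the cup product modulo $2$.

Thus $\pi-1$ kills the $2^j$-torsion of the Jacobian of $C_s$, and $\gamma=(\pi-1)/2^j$ is an endomorphism of the Jacobian over $\FF_q$. It acts on $H^1(C_s,\ZZ/2)$ by $x\mapsto\langle x,\delta\rangle\delta$. Over a finite field, every endomorphism of the Jacobian is induced by a divisor on $C_s\times C_s$. On a divisor inducing $\gamma$, the class $\beta_1\cup\beta_2$ has degree $\langle\gamma\beta,\beta\rangle=1$. Let $C$ be the normalization of a component on which the degree is $1$. As $m$ is odd, the degree is still $1$ when $C$ is viewed over $\FF_{p^{2^k}}$.
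\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
\emph{The case $N=1$.} Let $G=(\ZZ/2)^2$ act on $\w X\times\w X$ through $\iota$ on the two factors. Let it act on $\PP^1$ through the anticommuting matrices
\[\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
Put $Y=(\w X\times\w X\times\PP^1)/G$. The group acts on $\mathcal O(2)$, which descends to a line bundle $L$ on $Y$. Modulo $2$ the matrices commute, so $\mathcal O(1)$ descends to a line bundle $M$ on $Y_2$. The identification $\mathcal O(1)^{[2]}=\mathcal O(2)$ modulo $4$ is equivariant. Hence $L|_{Y_4}\cong M^{[2]}$.

Pull back the $\PP^1$-bundle $Y\to X\times X$ to the curve $C$ of Lemma \ref{lem:curve}. It has a section, because a smooth projective curve over a finite field has trivial Brauer group. We claim that $L$ has odd degree on this section.

The bundle $L$ differs from the relative tangent bundle by $2$-torsion. Over $\overline\FF_p$, write the $\PP^1$-bundle as $\PP(\mathcal E)$. The degree in question is then congruent to $\deg\mathcal E$ modulo $2$. On each component, this is the obstruction in $H^2(-,\ZZ/2)$ to lifting the structure group from $\mathrm{PGL}_2$ to $\mathrm{SL}_2$. The preimage of $G$ in $\mathrm{SL}_2$ is the quaternion group, so the obstruction is $\beta_1^2+\beta_1\beta_2+\beta_2^2$. The cup product on a curve over $\overline\FF_p$ is alternating, and the claim follows.

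Replace $(L,M)$ by $(L\otimes A^2,M\otimes A)$ for a sufficiently ample $A$ on $Y$, and then by a large odd power. This keeps the degree odd, and gives a good triple with $M$ globally generated. Since $\dim Y_2=5$, part (a) holds for a suitable $\kappa$.

\emph{From $N$ to $2N$.} Let $Y'=(Y\times Y)/\mathfrak S_2$. Locally its functions are the symmetric tensors in $A\otimes_RA$, for a flat $R$-algebra $A$. Symmetric tensors of a flat module are flat and commute with base change, as one checks on free modules. Any two points of $Y$ lie in an affine open set on which $L$ has a generator $h$. The elements $h\otimes h$ generate a line bundle $L'$ on $Y'$, which pulls back to $L\boxtimes L$. Define $M'$ in the same way. Transition functions $g$ are replaced by $g\otimes g$, so $L'|_{Y'_4}\cong M'^{[2]}$.

For an $\FF_2$-vector space $V$, with symmetric tensors $\mathsf T(V)\subset V\otimes V$, there is a natural exact sequence
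\begin{equation}\label{eq:sym}
0\to\mathsf T(V)\to V\otimes V\xrightarrow{\,1+\mathrm{swap}\,}\mathsf T(V)\xrightarrow{\,x\otimes x\mapsto x\,}V\to0.
\end{equation}
Cover $Y_2$ by affine open sets whose squares cover $Y_2\times Y_2$, and apply \eqref{eq:sym} to the sections of $M^j$ on their intersections. We obtain an exact sequence $0\to\mathcal C'\to\mathcal C''\to\mathcal C'\to\mathcal C\to0$, where $\mathcal C'$, $\mathcal C''$ and $\mathcal C$ are \v Cech complexes of $M'^j$, $M^j\boxtimes M^j$ and $M^j$.

The last two complexes have cohomology only in degree $0$, and the sequence of the $H^0$'s is exact by \eqref{eq:sym}. Splitting into two short exact sequences gives $H^1(\mathcal C')=0$ and $H^{i+1}(\mathcal C')\cong H^i(\mathcal C')$ for $i\ge1$. So $(Y',L',M')$ is good, and $H^0(M'^j)=\mathsf T(H^0(M^j))$.

If $s_0,\dots,s_D$ generate $M$, then the $2D+1$ coefficients of the polynomial $(\sum s_iz^i)\otimes(\sum s_iz^i)$ in $z$ generate $M'$. This proves (a). For (b) take $Z'=(Z\times Z)/\mathfrak S_2$. Its degree is $\frac12\binom{2N}N(L^N\cdot Z)^2$, which is odd because $N$ is a power of $2$.
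\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $k$ and $\kappa$ as in Proposition \ref{prop:odd}, and let $t$ be a sufficiently large odd integer. Choose $e$ with $t^3\le2^e<2t^3$, and set
\[r=(k+1)t+1,\qquad n=r+2^e,\qquad n_1=2^e+1,\qquad \ell=(n_1+1)/2.\]
Thus $n=n_1+(k+1)t$ and $n_1>n-r$. Let $N=O(t^2)$ be the least power of $2$ with $N\ge\binom{2r}2$.

Take the good triple of Proposition \ref{prop:odd}. Replace $Y$ by $Y\times\operatorname{Spec}R[z]/(f)$, where $f$ is monic of degree $t$ and irreducible modulo $2$, and still regard it as an $R$-scheme. The triple remains good, and part (b) remains true because $t$ is odd. Now $Y_2$ is an $\FF_{2^t}$-scheme, $\dim_{\FF_2}H^0(M^j)\le t(\kappa j)^{5N}$, and $M$ is generated by sections $s_0,\dots,s_D$ with $D=O(t^2)$.

Let $S=\FF_{2^t}$, with any order, and consider the subspace
\[\overline U=\{v\mapsto\operatorname{Tr}g(v)\ :\ g\in\FF_{2^t}[z],\ \deg g<2n\}\subset\FF_2^S.\]
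Lift its reduced echelon basis to vectors with entries $0$ and $1$. They span a direct summand $U\subset\ZZ^S$ of rank at most $2nt$. By interpolation, any $2n$ of the $b_v$ are linearly independent modulo $2$. In particular each $b_v$ is a nonzero $0/1$ vector, so it is nonzero in every characteristic. We also obtain the following fact.
\begin{itemize}
\item[($*$)] If $|F|\le2n$ and $y\in E_j/2$ is uniformly random, then the $y_\sigma$ with $\sigma\subset F$ are independent and uniform.
\end{itemize}

In tensor products of the modules $E_j$ we use disjoint copies of $S$, as in Lemma \ref{lem:wu}(c). A subset of two copies has \emph{type} $(i,j)$ if it has $i$ elements in the first and $j$ in the second.

We derive the theorem from two propositions. The first gives isotropic vectors over $\FF_{p^{2^k}}$, and the second lets us descend to $\FF_p$.

\begin{prop}\label{prop:family}
There are a restriction $\Omega$ of a Wu form to $E_{n_1}\otimes E_t$ and elements
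\begin{gather*}
y\in E_{n_1}\otimes E_t\otimes H^0(Y,L^\ell),\\
\omega\in\Lambda^2W\otimes H^0(Y,L),\qquad\eta\in\Lambda^{2t}W\otimes H^0(Y,L),
\end{gather*}
with $\omega$ on the first copy and $\eta$ on the second, such that $\Omega(y,y)=\omega^{(n_1)}\wedge\eta$. For each $F$ of type $(2n_1,2t)$, the sections $y_\sigma$ with $\sigma\subset F$ have no common zero on $Y$.
\end{prop}

\begin{prop}\label{prop:orth}
There are a Wu form $\Omega'$ on $E_t$ and a linear map $\xi:\ZZ^4\to E_t$ such that $\Omega'(\xi(x),\xi(x'))=0$ for every point $(x,x')$ of $\w X$. For each $2t$-subset $F$, the linear forms $\xi(x)_\sigma$ with $\sigma\subset F$ have no common zero on $\PP^3_R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal P$ be a finite set of odd primes, including those dividing $\nu$, such that the following hold for odd $p\notin\mathcal P$. First, Proposition \ref{prop:odd}(b) applies. Second, for $1\le i\le k$ there is a nonzero vector $x^{(i)}$ over $\FF_{p^{2^i}}$ with $(x^{(i)},\bar x^{(i)})\in\w X$, where the bar is conjugation over $\FF_{p^{2^{i-1}}}$. The second condition holds for large $p$ by the Lang--Weil estimate for the twist of $\w X$ by $\iota$.

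Take $k+2$ copies of $S$. By Lemma \ref{lem:wu}(c), the form $\Omega\wedge\Omega'\wedge\dots\wedge\Omega'$, with $k$ factors $\Omega'$, extends to a Wu form on $E_n(U^{\oplus(k+2)})$. Multiply it by the product of the primes in $\mathcal P$. The result is again a Wu form, and we let $\Delta$ be the sphere attached to it by Proposition \ref{prop:realize}.

Characteristics $0$ and $2$ are covered by Theorem \ref{thm:known}. Square-zero elements persist under field extension, so it remains to treat $\FF=\FF_p$ for odd $p$.

On each copy of $S$, the condition $\sum_v\mu_v\bl_v\otimes b_v=0$ consists of at most $4n^2t<2^t$ linear equations. Choose a nonzero solution $\mu$ over $\kk$ on each copy. This defines $\varphi$ and the map $y\mapsto u_y$ of Proposition \ref{prop:realize}. Any $2n$ of the $\bl_v$ are independent and all $b_v$ are nonzero. So $\mu$ has more than $2n$ nonzero entries on each copy. In particular some $u_y$ is nonzero. If $p\in\mathcal P$, its square vanishes and we are done.

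Suppose $p\notin\mathcal P$. Put $q=p^{2^k}$ and $\kk'=\kk\otimes\FF_q$. Let $V\subset\kk(\Delta)_n\otimes\kk'$ be the image of
\[(E_{n_1}\otimes E_t\otimes\kk')\otimes\xi(x^{(1)})\otimes\dots\otimes\xi(x^{(k)}).\]
By Lemma \ref{lem:pf}, there is a closed point $Q$ of odd degree on $Z_{\kk'}$ at which $\varphi(\omega)$ has rank at most $2n-2r<2n_1$. Then $\varphi(\Omega(y,y))$ vanishes at $Q$, by Proposition \ref{prop:family}. So $y(Q)$ gives an element of $V\otimes\kk'(Q)$ with square zero.

This element is nonzero. Indeed, apply the last assertions of the two propositions to subsets of the support of $\mu$. They give a face monomial with which the element pairs nontrivially. By Springer's theorem, there is a nonzero $u\in V$ with $u^2=0$.

Let $1\ne g\in\operatorname{Gal}(\kk'/\kk)\cong\ZZ/2^k$. For some $i\le k$, the element $g$ is an odd power of the $p^{2^{i-1}}$-Frobenius of $\FF_q$. Hence $gx^{(i)}=\bar x^{(i)}$, and $V\cdot gV=0$ by Proposition \ref{prop:orth}. Thus the product of any two Galois conjugates of $u$ vanishes. For every $\alpha\in\FF_q$, the trace $\sum_g g(\alpha u)\in\kk(\Delta)_n$ has square zero. It is nonzero for some $\alpha$, so $\Delta$ is not generically anisotropic over $\FF_p$.

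Finally, $\dim\Delta=2n-1$ tends to infinity with $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
Choose $\xi$ uniformly at random modulo $2$. Fix a $2t$-set $F$ and indices $i,j\le4$. By ($*$), with probability at least $1-(1-2^{-8})^{\binom{2t}t/2}$ there is a splitting $F=\sigma\sqcup\tau$ with $\xi(x)_\sigma\equiv x_i$ and $\xi(x)_\tau\equiv x_j$ modulo $2$. There are at most $16\cdot2^{2t^2}$ triples $(F,i,j)$, so some $\xi$ works for all of them. This gives the last assertion. By Nakayama's lemma, for each $F$ the forms $\xi(x)_\sigma\xi(x')_{F\setminus\sigma}$ span all bilinear forms on $\ZZ_{(2)}^4$.

Let $\xi_1,\dots,\xi_4$ be the images of the basis vectors. The form
\[\sum_{i=1}^4B_i(x,x')\,\Omega_0(\xi_i,\xi_i)-\Omega_0(\xi(x),\xi(x'))\]
is symmetric, and its diagonal entries are even by \eqref{eq:B}. So it equals $C+C^T$ for a bilinear form $C$ with values in $\Lambda^{2t}W$. Expanding $C$ in the generators $e_F$, we see that it is the pullback of some $C_w$ with $w$ valued in $\ZZ_{(2)}$. The pullback of $\Omega_0+C_w+C_w^T$ is then a combination of the $B_i$. Let $\Omega'$ be an odd multiple of this form, as in Lemma \ref{lem:wu}(b).
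\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Work over $\ZZ_{(2)}$, and put $R_1=H^0(L^\ell)$ and $R_2=H^0(L^{2\ell})$. Then $R_1/2=H^0(M^{n_1+1})$ and $R_2/2=H^0(M^{2n_1+2})$. The rank $h$ of $R_2$ is $2^{O(t^2\log t)}$.

\emph{Step 1: a solution modulo $4$.} For $v\in S=\FF_{2^t}$ put $c_v=\sum_{i=0}^Dv^is_i$. Any $D+1$ of these sections generate $M$, by the Vandermonde determinant. Since $D<2n$, every $\FF_2$-linear functional on $H^0(M)$ sends $c=(c_v)$ into $\overline U$. Thus $c\in U\otimes H^0(M)$.

Choose $\rho_0,\dots,\rho_D\in E_t$ so that, for every $2t$-set $F_2$, the matrix $((\rho_i)_\sigma)_{i,\,\sigma\subset F_2}$ has rank $D+1$ modulo $2$. By ($*$), a random choice fails with probability at most $2^{2t^2+D+1-\binom{2t}t}<1$. Put
\[c'=\sum_i\rho_i\otimes s_i,\qquad \bar y=c^{n_1}\otimes c'\in E_{n_1}\otimes E_t\otimes R_1/2.\]
For each $F$ of type $(2n_1,2t)$, the $\bar y_\sigma$ with $\sigma\subset F$ have no common zero on $Y_2$. By properness, any lift $y$ of $\bar y$ has the same property on $Y$, for suitable $\nu$.

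For a symmetric bilinear form, the value at $(x,x)$ modulo $4$ depends only on $x$ modulo $2$. Lift $c$ and $c'$ locally to $Y_4$. The local expressions $\Omega_0(c,c)$ and $\Omega_0(c',c')$ then glue to sections with coefficients in $M^{[2]}=L|_{Y_4}$. Lift these to sections $\omega$ and $\eta$ on $Y$. By Lemma \ref{lem:wu}, \emph{every} lift $y$ of $\bar y$ satisfies
\begin{equation}\label{eq:mod4}
\Omega_0(y,y)\equiv\omega^{(n_1)}\wedge\eta\pmod4 .
\end{equation}

\emph{Step 2: many generating families.} Fix $F=F_1\sqcup F_2$ of type $(2n_1,2t)$ and a vertex $v_0\in F_1$. For $A\subset F_1\setminus\{v_0\}$ with $|A|=n_1+D$, let $\mathcal G(A)$ be the family of subsets of $A\sqcup F_2$ of type $(n_1,t)$. We claim that
\begin{equation}\label{eq:gen}
\sum_{\sigma\in\mathcal G(A)}\bar y_\sigma\cdot(R_1/2)=R_2/2.
\end{equation}
If $D+1$ sections generate $M$, their Koszul complex is exact. As the triple is good, multiplication by them maps $H^0(M^{j-1})^{D+1}$ onto $H^0(M^j)$ for $j\ge D+2$. Apply this once to $s_0,\dots,s_D$, which lie in the span of the $c'_\tau$ with $\tau\subset F_2$. Then apply it $n_1$ more times, each time to $D+1$ sections $c_v$, $v\in A$, that do not yet occur in the term under consideration. This proves \eqref{eq:gen}.

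There are $\binom{2n_1-1}{n_1+D}\ge2^{n_1-1-D}$ sets $A$, and each $\mathcal G(A)$ meets at most $(2n)^{2D}$ of the families. So we can select $2^{n_1-O(t^2\log t)}$ pairwise disjoint families. Group them into batches of $h+1$.

Since $\dim R_2/2=h$, each batch has a nonempty subcollection whose union $\mathcal K$ satisfies
\[\sum_{\sigma\in\mathcal K}\bar y_\sigma\bar y_{F\setminus\sigma}=0.\]
As $n_1>t^3$, we obtain at least $2^{n_1/2}$ pairwise disjoint families $\mathcal K$ of this kind. Each contains some $\mathcal G(A)$.

\emph{Step 3: a random lift.} Fix a lift $y^*$ of $\bar y$, and put $y=y^*+2z$, where $z\in E_{n_1}\otimes E_t\otimes R_1$ is uniformly random modulo $2$. By ($*$), the $z_\sigma$ with $\sigma\subset F$ of type $(n_1,t)$ are independent and uniform in $R_1/2$. For each $\mathcal K$, the element $g_{\mathcal K}=\frac12\sum_{\sigma\in\mathcal K}y_\sigma y_{F\setminus\sigma}$ lies in $R_2$, and
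\[g_{\mathcal K}\equiv\frac12\sum_{\sigma\in\mathcal K}y^*_\sigma y^*_{F\setminus\sigma}+\sum_{\sigma\in\mathcal K}z_\sigma\bar y_{F\setminus\sigma}+\sum_{\sigma\in\mathcal K}\bar y_\sigma z_{F\setminus\sigma}\pmod2.\]
Condition on the $z_\sigma$ with $v_0\notin\sigma$. Only the last sum remains random. By \eqref{eq:gen} and disjointness, the $g_{\mathcal K}$ are independent and uniform in $R_2/2$. They fail to span it with probability at most $2^{h-2^{n_1/2}}$.

There are at most $2^{2nt}$ sets $F$, so some $y$ works for all of them. By Nakayama's lemma, for this $y$ and every $F$,
\begin{equation}\label{eq:span}
2R_2\subset\sum_{\sigma\subset F}\ZZ_{(2)}\,y_\sigma y_{F\setminus\sigma}.
\end{equation}

\emph{Step 4: an exact solution.} Both sides of \eqref{eq:mod4} lie in $\Lambda^{2n_1}W\otimes\Lambda^{2t}W\otimes R_2$. Hence
\[\omega^{(n_1)}\wedge\eta-\Omega_0(y,y)=\sum_F4g_Fe_F,\qquad g_F\in R_2,\]
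where $F$ runs over the sets of type $(2n_1,2t)$. By \eqref{eq:span}, we can write $2g_F=\sum_{\sigma\sqcup\tau=F}w(\sigma,\tau)y_\sigma y_\tau$ with $w$ valued in $\ZZ_{(2)}$. Then
\[(\Omega_0+C_w+C_w^T)(y,y)=\omega^{(n_1)}\wedge\eta.\]
Multiply the form and $\eta$ by an odd common denominator of $w$. By Lemma \ref{lem:wu}(b), this gives the required $\Omega$.
\end{proof}

\end{document}
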